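\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{{\vec\epsilon}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (\emph{#2}).}

\begin{document}

\title[A short construction of the affine invariant]{A short construction of the affine invariant of generalized semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelayo, Ratiu and V\~u Ng\d{o}c proved that the image of a generalized semitoric system $F=(J,H)\colon M\to\R^2$ is straightened by a homeomorphism which is integral affine away from vertical cuts. We give a simpler proof. Near a focus-focus value, Stokes' formula and a volume estimate for the circle action replace the normal form, the monodromy theorem and the logarithmic asymptotics of the actions. The local solutions are then glued over the uncut image $F(M)$, so that all configurations of cuts are treated at once. The description and the invariance of the straightened image follow in a few lines.
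\end{abstract}

\maketitle

\section{Introduction}

In this article $(M,\omega)$ is a connected, possibly noncompact, symplectic $4$-manifold, and $\Omega:=\omega^2/2$. We write $S^1:=\R/2\pi\Z$ and $t_+:=\max(t,0)$.

\subsection{Definitions}

An \emph{integrable system} is a smooth map $F=(J,H)\colon M\to\R^2$ such that $\{J,H\}=0$ and $\dd J\wedge\dd H\neq0$ almost everywhere. The following class was introduced in \cite{PRV}.

\begin{definition}
The system $F$ is \emph{generalized semitoric} when:
\begin{enumerate}[(H.i)]
\item $J$ generates an effective $S^1$-action, whose vector field $X$ satisfies $\iota_X\omega=-\dd J$;
\item every singularity of $F$ is non-degenerate and has no hyperbolic component;
\item $F$ is proper;
\item the fibers of $J$ are connected, its bifurcation set is discrete, and each critical value of $J$ has a neighborhood over which the critical set of $J$ has finitely many components.
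\end{enumerate}
\end{definition}

\subsection{Singularities}

By (H.ii), a singularity is either \emph{elliptic} (of rank $0$ or $1$) or \emph{focus-focus}. Put $B:=F(M)$ and $I:=J(M)$, and let $B_r\subset B$ be the set of regular values. Action variables define an integral affine structure on $B_r$. We list the focus-focus values $c_i=(x_i,y_i)$, $i\in Z$, in lexicographic order, and let $k_i$ be the number of singularities in $F^{-1}(c_i)$. The background results that we use are stated in Section~\ref{sec:app} as (F.1)--(F.3).

\subsection{Toric and semitoric systems}

For a compact toric system, $B$ is a convex polygon \cite{At,GS}. When $J$ is proper, V\~u Ng\d{o}c \cite{VN07} obtained a convex polygon by cutting $B$ vertically at the $c_i$ and developing the affine structure. Pelayo, Ratiu and V\~u Ng\d{o}c \cite{PRV} extended the construction to generalized semitoric systems.

Their proof develops the affine structure on the complement of the cuts. It crosses the cuts by the monodromy theorem for focus-focus fibers \cite{Zu97}. It obtains the continuity of the map and of its inverse at $c_i$ from the $z\log z$ expansion of \cite{VN03}, which rests on Eliasson's focus-focus normal form. Overlapping cuts require an additional homotopy argument. Hohloch, Sabatini, Sepe and Symington \cite{HSSS} work with a larger class of systems and replace this last argument by a separate treatment of cuts that disconnect $B$. For proper $J$, see also \cite{SV,PPT}.

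\subsection{Goal of this article}

We reprove the main theorem of \cite{PRV} by a shorter route. About a focus-focus point we use only two consequences of linear algebra: it is an isolated singularity, and the circle acts there with weights $1,-1$. Although $J$ need not be proper on $M$, it is proper between two level sets of local actions. There Stokes' formula gives the jump across a cut, and a volume estimate gives continuity at $c_i$. We then build the jumps into the definition of a local solution. Local solutions glue over the contractible set $B$, whatever the position of the cuts. The inverse is continuous by monotonicity.

The derivation of focus-focus monodromy from the Duistermaat--Heckman formula \cite{DH} is due to Zung \cite{Zu02}, who uses integrable surgery; see \cite{EM} for a version with Chern numbers. Step~3 below carries out his idea by the usual localization computation \cite{BV,AB}. Step~5 is the standard construction of a developing map, applied to piecewise affine germs. To our knowledge, the new points are the estimate of Step~4 and the gluing across the cuts and the focus-focus values themselves.

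\section{Main results: Theorems \ref{A}, \ref{B}, \ref{C}}

Fix a generalized semitoric system $F$ and signs $\eps\in\{-1,1\}^Z$. Set
\[
\ell_i:=\{(x_i,y)\in B\mid \epsilon_i(y-y_i)\geq0\},\qquad
k(c):=\sum_{i\,:\,c\in\ell_i}\epsilon_ik_i,
\]
and $\ell^\eps:=\{c\in B\mid k(c)\neq0\}\cup\{c_i\mid i\in Z\}$. The sum is finite by Section~\ref{sec:bif}. Let $\cT$ be the group generated by the vertical translations and $T:=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. A map on a subset of $\R^2$ is called smooth if it has local smooth extensions.

\begin{theoremL}[{\cite[Theorem B]{PRV}}]\label{A}
There is a homeomorphism $f\colon B\to f(B)\subset\R^2$, $f(x,y)=(x,g(x,y))$, with the following properties.
\begin{enumerate}[{\rm (P.i)}]
\item On $B\setminus\ell^\eps$, $f$ is a diffeomorphism onto its image with positive Jacobian.
\item On $B_r\setminus\ell^\eps$, $f$ carries the integral affine structure of $B_r$ to the standard one of $\R^2$.
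\item The restriction of $f$ to $B_r\setminus\ell^\eps$ has a smooth multi-valued extension to $B_r$, and at every $c\in\ell_i$ which is not a focus-focus value,
\begin{equation}\label{jump}
\lim_{\substack{(x,y)\to c\\ x<x_i}}\dd f(x,y)=T^{k(c)}\lim_{\substack{(x,y)\to c\\ x>x_i}}\dd f(x,y).
\end{equation}
\end{enumerate}
Any other such map is $t\circ f$ for some $t\in\cT$.
\end{theoremL}

One calls $f$ a \emph{cartographic map}.

\begin{remark}
In \cite{PRV} the $c_j$ are not explicitly added to $\ell^\eps$, and only $c_i$ is excepted in \eqref{jump}. This makes a difference only if a cut passes through a second focus-focus value. That value must then be excepted as well, because $\partial_yg$ is unbounded near it \cite{VN03}.
\end{remark}

For $x\in I$ let $B_x:=\{y\mid(x,y)\in B\}$, and let $g^-(x)$ and $g^+(x)$ be the infimum and supremum of $g(x,\cdot)$ on $B_x$. Let $K^\pm$ be the set of $x\in I$ for which $J^{-1}(x)\cap\{\pm H\geq0\}$ is compact.

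\begin{theoremL}[{cf.\ \cite[Theorem C]{PRV}}]\label{B}
A cartographic map $f$ satisfies the following.
\begin{enumerate}[{\rm (P.1)}]
\item The functions $\pm g^\pm$ are lower semicontinuous. The slice of $f(B)$ over $x$ is an interval with ends $g^\pm(x)$, and it contains $g^\pm(x)$ exactly when $x\in K^\pm$.
\item The sets $K^\pm$ are open in $I$. On each component of $K^\pm$, the function $\pm g^\pm$ is continuous, concave and piecewise linear.
\item If $x$ is a regular value of $J$, then $g^+(x)-g^-(x)$ is the volume of $J^{-1}(x)$ for the Liouville measure $(2\pi)^{-2}\Omega/\dd J$.
\end{enumerate}
If the boundaries of $K^\pm$ in $I$ are discrete, then $I$ splits into countably many consecutive intervals, possibly reduced to points, over each of which $f(B)$ coincides with a convex polygon (type I), or is given by $g^-\leq y<g^+$ (type II), by $g^-<y\leq g^+$ (type III), or by $g^-<y<g^+$ (type IV).
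\end{theoremL}

An \emph{isomorphism} from $F_1$ to $F_2$ is a symplectomorphism $\varphi$ such that $F_2\circ\varphi=\psi\circ F_1$, where $\psi(x,y)=(x,h(x,y))$ is smooth and $\partial_yh>0$.

\begin{theoremL}[{\cite[Theorems A and D]{PRV}}]\label{C}
Take all $\epsilon_i=1$. Then $f(B)$ modulo $\cT$, together with the ordered list of pairs $(x_i,k_i)$, is invariant under isomorphism. It is the momentum polygon for toric systems, and the polygon of \cite{VN07} when $J$ is proper. Reversing the $i$th cut shears the part of $f(B)$ to the right of $x_i$ by $T^{k_i}$.
\end{theoremL}

\section{Proof of Theorem \ref{A}}

Let $\cA$ be the group of functions $nx+b$, where $n\in\Z$ and $b\in\R$. Composing $f$ with an element of $\cT$ amounts to adding an element of $\cA$ to $g$. The set $B$ is closed by (H.iii), and the fibers of $F$ are connected by (F.1).

\step{1}{Local actions}
Let $c\in B$ be a regular or elliptic value. A \emph{local action} at $c$ is a smooth function $u$ near $c$, with $\partial_yu>0$, such that $(x,u)$ is an integral affine chart at the regular values near $c$.

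To obtain one, take the chart $a=(a_1,a_2)$ of (F.2). Since the flow of $J$ is $2\pi$-periodic, $x=pa_1+qa_2+\text{const}$ near $c$ in $B$, with $p,q\in\Z$. These integers are coprime: otherwise a nontrivial element of finite order of $S^1$ would fix an open set, hence all of $M$. So an integral affine change of $a$ has the required form $(x,u)$. It identifies a neighborhood of $c$ in $B$ with a neighborhood of the apex in a convex cone (a plane, half-plane or sector), the regular values corresponding to the interior.

At a regular value, local actions are unique up to $\cA$. They can therefore be continued along paths in $B_r$, and every simply connected open subset of $B_r$ carries one. In action-angle coordinates we see that, on $B_r$,
\begin{equation}\label{push}
F_*\Omega=(2\pi)^2\,\partial_yu\;\dd x\,\dd y .
\end{equation}

A focus-focus fiber contains no elliptic singularity, by (F.2). By (F.3) and properness, $k_i$ is finite and a punctured disc around $c_i$ contains no critical value. The intersection of $B$ with this punctured disc is nonempty, open and closed in it, so $c_i$ is interior to $B$.

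Thus every point of $B$ has arbitrarily small neighborhoods that meet $B_r$ in a nonempty connected set. Consequently, if $W$ is connected and open in $B$, then $W\cap B_r$ is connected and dense in $W$.

\step{2}{$B$ is a retract of $I\times\R$}
First, $J\colon M\to I$ is open. By (F.3), this is clear except at a fixed point $m$ whose weights are both $\geq0$ or both $\leq0$; say $\geq 0$. Near the component $C$ of the fixed set through $m$, we have $J\geq J(m)$, with equality only on $C$. So $C$ is the whole connected fiber, and $\{J\geq J(m)\}$ is open and closed in $M$. Hence $J(m)=\min I$, and $J$ is open at $m$ as a map to $I$.

Each $B_x=H(J^{-1}(x))$ is a closed interval. Define $r(x,y):=(x,\hat y)$, where $\hat y$ is the point of $B_x$ nearest to $y$. Suppose $(x_n,y_n)\to(x,y)$ in $I\times\R$. Openness provides $t_n\in B_{x_n}$ tending to $\hat y$, so $\limsup|\hat y_n-y_n|\leq|\hat y-y|$. Limit points of $(\hat y_n)$ lie in $B_x$ because $B$ is closed, so $\hat y_n\to\hat y$. Thus $r$ is a continuous retraction, and $B$ is contractible and locally path connected.

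\step{3}{The jump above a focus-focus value}
In this step and the next, translate $c_i$ to the origin. Let $R\subset B$ be an open rectangle centered at $0$ whose closure contains no other critical value, and let $L:=\{0\}\times[0,\infty)$. Choose local actions $v$ on $R\setminus L$ and $u$ on $R\cap\{y>0\}$. On the two upper quadrants $v-u=\lambda(x)$, where $\lambda$ is given by an element of $\cA$ on each side of $0$. We claim that, as distributions near $0$,
\begin{equation}\label{dh}
\lambda''=-k_i\,\delta_0 .
\end{equation}

Fix $\eta>0$ with $(0,\pm\eta)\in R$. Over a small interval $|x|<\delta$, the level curve of $v$ through $(0,-\eta)$ and that of $u$ through $(0,\eta)$ are graphs. Let $D$ be the region between them, graphs included, and put $N:=F^{-1}(D)$. The map $J\colon N\to(-\delta,\delta)$ is proper. For $x\neq0$, the increment of $v$ across $D$ is $\lambda(x)+\text{const}$. So \eqref{push} gives, for $\phi\in C_c^\infty(-\delta,\delta)$,
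\begin{equation}\label{test}
\int_N\phi''(J)\,\Omega=(2\pi)^2\int\phi''\lambda\,\dd x .
\end{equation}

The only zeros of $X$ in $N$ are the $k_i$ focus-focus points. On their complement choose an invariant $1$-form $\alpha$ with $\alpha(X)=1$, by patching $\langle X,\cdot\rangle/|X|^2$ (for an invariant metric) with the following two models.
\begin{itemize}
\item Near $\partial N$, take $\alpha=\dd\theta_1$. Here $\omega=\dd J\wedge\dd\theta_1+\dd A\wedge\dd\theta_2$ in action-angle coordinates, with $A=u\circ F$ or $v\circ F$; shrink $\delta$ if needed. Since $A$ is constant on each component of $\partial N$, both $\alpha\wedge\omega$ and $\dd\alpha$ pull back to zero there.
\item Near a focus-focus point, use the coordinates $z_j=\sqrt{2Q_j}\,e^{\mathrm{i}\theta_j}$ of (F.3), in which $J=Q_1-Q_2$. Put $E:=Q_1+Q_2$ and $s:=Q_1/E$, and take $\alpha=s\,\dd\theta_1-(1-s)\,\dd\theta_2$. This form is smooth off the origin and invariant under dilations. One computes
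\[
\alpha\wedge\dd\alpha=-\dd s\wedge\dd\theta_1\wedge\dd\theta_2,\qquad
\Omega=E\,\dd E\wedge\dd s\wedge\dd\theta_1\wedge\dd\theta_2 .
\]
So $\alpha\wedge\dd\alpha$ has integral $-(2\pi)^2$ over the boundary $S_\rho$ of the ball $|z|\leq\rho$.
\end{itemize}
The $2$-forms $\dd\alpha$ and $\omega-\dd J\wedge\alpha$ are annihilated by $\iota_X$. Their squares and their product are thus $4$-forms annihilated by $\iota_X$, and vanish. This gives
\[
(\dd\alpha)^2=0,\qquad \Omega=\dd J\wedge\alpha\wedge\omega,\qquad
\dd\alpha\wedge\omega=\dd J\wedge\alpha\wedge\dd\alpha,
\]
and therefore
\[
\phi''(J)\,\Omega=\dd\bigl(\phi'(J)\,\alpha\wedge\omega-\phi(J)\,\alpha\wedge\dd\alpha\bigr).
\]
Apply Stokes' formula on $N$ minus the $k_i$ balls of radius $\rho$. The boundary $\partial N$ contributes nothing. Each sphere contributes
\[
\int_{S_\rho}\phi(J)\,\alpha\wedge\dd\alpha-\int_{S_\rho}\phi'(J)\,\alpha\wedge\omega=-(2\pi)^2\phi(0)+O(\rho^2).
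\]
Letting $\rho\to0$ and comparing with \eqref{test} proves \eqref{dh}.

By \eqref{dh}, $\lambda+k_ix_+$ is a single element of $\cA$. Hence $v$ extends continuously to $R\setminus\{0\}$, and $v+k_ix_+$ is a local action on $R\cap\{y>0\}$.

\step{4}{Continuity at a focus-focus value}
For small $t>0$ put $w(t):=v(0,t)-v(0,-t)$. If $|y|\leq t$ and $(x,y)\in R\setminus\{0\}$, then $v(x,-t)\leq v(x,y)\leq v(x,t)$; this holds for $x\neq0$ because $\partial_yv>0$, and for $x=0$ by continuity. So $v$ is bounded near the origin, with oscillation at most $w(t)$ there. It suffices to show that $w(t)\to0$. By \eqref{push},
\[
w(t)=\lim_{\delta\to0}\frac{\operatorname{vol}\{|J|\leq\delta,\ |H|\leq t\}}{2\delta\,(2\pi)^2}.
\]
Split this set using the balls of Step 3. Its part in each ball lies in $\{Q_2\leq\rho^2/2,\ |Q_1-Q_2|\leq\delta\}$, which has volume at most $(2\pi)^2\delta\rho^2$. The complement of the open balls in $F^{-1}(\overline R)$ is compact, and $F$ is a submersion there. It is covered by finitely many relatively compact charts having $J$ and $H$ among their coordinates, so the remaining volume is at most $C_\rho\,\delta t$. Hence
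\[
w(t)\leq k_i\rho^2/2+C_\rho\,t .
\]
Let $t\to0$ and then $\rho\to0$. We conclude that $v$ extends continuously to $R$.

\step{5}{Gluing}
Write $x_c$ for the abscissa of $c$. Call a continuous function $g$ on an open subset $W$ of $B$ \emph{admissible} if, at every $c\in W\cap B_r$,
\begin{equation}\label{adm}
g=u-k(c)\,(x-x_c)_+\quad\text{near $c$, for some local action $u$ at $c$.}
\end{equation}
If $W$ is connected, two admissible functions on $W$ differ by an element of $\cA$. Indeed, this holds locally on $W\cap B_r$, which is connected and dense.

Admissible functions exist near every $c\in B$. By Section~\ref{sec:bif}, $k$ vanishes near $c$ off the line $x=x_c$. If $c$ is not a focus-focus value, $k$ is constant near $c$ on this line, so the right-hand side of \eqref{adm} is admissible. If $c=c_i$, then $k$ takes a constant value $\kappa$ just below $c_i$, and the value $\kappa+k_i$ just above it, for either sign $\epsilon_i$. By Steps 3 and 4, $v-\kappa\,(x-x_i)_+$ is admissible near $c_i$.

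The germs of admissible functions therefore form a covering space of $B$, with discrete fiber $\cA$. By Step 2 it has a section. So there is an admissible function $g$ on $B$, unique up to $\cA$. By local uniqueness, \eqref{adm} holds at the elliptic values too. Put $f:=(x,g)$.

\step{6}{Proof of {\rm (P.i)--(P.iii)} and of uniqueness}
The continuous function $g(x,\cdot)$ has positive derivative on $B_x$ except at finitely many points, so it is strictly increasing. Extend $g$ to $I\times\R$ by $G(x,y):=g(x,\hat y)+y-\hat y$, which is again continuous and strictly increasing in $y$. Suppose that $x_n\to x$ and $G(x_n,y_n)\to G(x,y)$. For $\delta>0$ and large $n$,
\[
G(x_n,y-\delta)<G(x_n,y_n)<G(x_n,y+\delta),
\]
so $|y_n-y|<\delta$. Hence $f$ is a homeomorphism onto its image.

Near a point of $B\setminus\ell^\eps$, \eqref{adm} says that $f=(x,u)$. This proves (P.i) and (P.ii). Continuing these charts along paths in $B_r$ gives the multi-valued extension. By \eqref{adm}, on crossing a cut at $c$ from left to right, $\partial_yg$ is continuous and $\partial_xg$ drops by $k(c)$. This is \eqref{jump}, and (P.iii) is proved.

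Finally, let $(x,\tilde g)$ be another map as in the theorem. By (P.i) and (P.ii), $\tilde g$ is a local action on $B_r\setminus\ell^\eps$. At $c\in B_r\cap\ell^\eps$, its difference with a local action at $c$ is given by an element of $\cA$ on each side of the cut. These two elements agree on the cut by continuity, and the slope drops by $k(c)$ by \eqref{jump}. So $\tilde g$ is admissible, and $\tilde g-g\in\cA$. \qed

\section{Proof of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
We treat $g^+$; the case of $g^-$ is symmetric. The function $g^+(x)=\sup_{y\in\R}g(r(x,y))$ is a supremum of continuous functions. As $g(x,\cdot)$ is continuous and strictly increasing, the supremum is attained exactly when $B_x$ is bounded above. By properness this means $x\in K^+$, which proves (P.1).

Let $x_0\in K^+$, let $c$ be the top point of $B$ over $x_0$, and fix $y>\max B_{x_0}$. For $x\in I$ near $x_0$ we still have $\hat y<y$. So $x\in K^+$, and the top point $r(x,y)$ moves continuously. No downward cut reaches $c$, since the $c_i$ are interior points; thus $k(c)\geq0$. By \eqref{adm}, near $x_0$,
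\[
g^+(x)=\beta(x)-k(c)\,(x-x_0)_+ ,
\]
where the graph of $\beta$ is the upper boundary of the convex cone of Step~1. This proves (P.2). It also shows that $g^+$ is affine near $x_0$ if $x_0$ is a regular value of $J$, since then $k(c)=0$ and the cone is a half-plane.

Over a regular value of $J$ there is no cut, and the singular fibers are at most two circles. Off these circles the Liouville measure is $(2\pi)^{-2}\dd g\,\dd\theta_1\dd\theta_2$, which gives (P.3).

For the last assertion, subdivide $I$ at the boundary points of $K^\pm$, at the critical values of $J$, and along a sequence tending to each end of $I$ not contained in $I$. These points are locally finite in $I$. On each resulting point or open interval, membership in $K^\pm$ is constant, and (P.1) gives the type. Pieces inside $K^+\cap K^-$ lie under trapezoids or vertical segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
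An isomorphism induces a bijection $\psi\colon B_1\to B_2$ which preserves $x$, the order on vertical lines, the affine structure, and the focus-focus values with their multiplicities. If $g_2$ is admissible for $F_2$, then $g_2\circ\psi$ is admissible for $F_1$. Hence $f_2(B_2)=f_1(B_1)$ modulo $\cT$.

For a toric system, $g=y$ is admissible. For proper $J$, the map of \cite[Theorem~3.8]{VN07} has the properties used in the uniqueness argument of Step~6, so it equals $f$ modulo $\cT$. Lastly, changing $\epsilon_i$ from $1$ to $-1$ lowers $k$ by $k_i$ on the line $x=x_i$, away from $c_i$. So $g+k_i(x-x_i)_+$ is admissible for the new signs.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Bifurcation set and fibers}\label{sec:bif}

The bifurcation set of $J$ consists of the values near which $J$ is not a trivial fibration. It is closed in $I$ and contains the critical values. Focus-focus points are isolated critical points of $J$, by (F.3). So (H.iv) implies that the critical values of $J$ are locally finite in $I$, and that each point of $I$ has a neighborhood containing $x_i$ for only finitely many $i$.

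We use the following earlier result, which is also the starting point of the proof in \cite{PRV}.

\smallskip\noindent
\textbf{(F.1)} \cite[Theorem~4.7]{PRV0} \emph{If an integrable system $F=(J,H)$ on a connected symplectic $4$-manifold satisfies {\rm (H.ii)} and {\rm (H.iii)}, and $J$ has connected fibers, then $F$ has connected fibers.}

\subsection{Linearization}

The next statement is the action-angle theorem \cite{Du} and its extension to elliptic singularities \cite{El,MZ}, for a system satisfying (H.ii).

\smallskip\noindent
\textbf{(F.2)} \emph{Let $\Lambda$ be a compact component of $F^{-1}(c)$ which is regular, or contains an elliptic singularity. Let $e\in\{0,1,2\}$ be the corank, and let $Q$ be the standard toric momentum map on $(T^*S^1)^{2-e}\times\C^e$. There are a symplectomorphism from a neighborhood of $\Lambda$ to a neighborhood of $Q^{-1}(0)$, and a diffeomorphism $a$ from a neighborhood of $c$ to a neighborhood of $0$ in $\R^2$, under which $a\circ F=Q$.}

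\smallskip
When $F$ is proper with connected fibers, the neighborhood of $\Lambda$ can be taken to be the preimage of a neighborhood of $c$.

\smallskip\noindent
\textbf{(F.3)} \emph{Near a fixed point $m$ of the circle action there are Darboux coordinates $(z_1,z_2)\in\C^2$ in which
\[
J=J(m)+p\,|z_1|^2/2+q\,|z_2|^2/2,
\]
with coprime integer weights $p,q$. A focus-focus point is an isolated singularity of $F$, and its weights are $1,-1$.}

\smallskip
The first assertion is the equivariant Darboux theorem, together with effectiveness. For the second, recall the definition: at a focus-focus point, the Hessians of $J$ and $H$ span the same plane as
\[
q_1=x_1\xi_2-x_2\xi_1,\qquad q_2=x_1\xi_1+x_2\xi_2,
\]
in suitable linear symplectic coordinates $\zeta=(x_1,x_2,\xi_1,\xi_2)$. The gradients of $q_1$ and $q_2$ are orthogonal and have length $|\zeta|$. By Taylor's formula, $|\dd J\wedge\dd H|\geq C|\zeta|^2$ near $0$ for some $C>0$, so the singularity is isolated. The linear flow of $\mu q_1+\nu q_2$ has exponents $\pm\nu\pm\mathrm{i}\mu$. By periodicity, the Hessian of $J$ is thus a nonzero multiple of $q_1$, so that $|p|=|q|$. Since $q_1$ is indefinite and $p,q$ are coprime, the weights are $1,-1$.

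\end{document}
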